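\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sb}{{\mathbf S}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\Ib}{{\mathbf I}}
\newcommand{\Bd}{\dot{\mathbf B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Nc}{{\mathcal N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

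\begin{document}

\title[Finite rank Toeplitz operators]{Finite rank Toeplitz operators in the Herglotz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Toeplitz operators of finite rank in the space of Herglotz solutions of the Helmholtz equation in $\R^d$, the symbol being an arbitrary tempered distribution. For $d\ge3$, they correspond exactly to the symbols whose Fourier transform is an exponential polynomial in the punctured ball of radius $2$. For $d=2$, the only restriction is a symmetry of the kernel; if the Fourier transform of the symbol is quasi-analytic, the operators are described by pairs of symmetric matrices, which need not commute. As a consequence, for all $d\ge2$, compactness of the support in the finite rank theorem can be replaced by Carleman's moment condition, and this condition is sharp.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

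This paper deals with the finite rank problem in the Herglotz space $\Hc$ of solutions of the Helmholtz equation $\Delta u+u=0$ in $\R^d$, $d\ge2$. The Toeplitz operator $\Tb_a$ with symbol $a$ is generated by the sesquilinear form
\begin{equation}\label{form}
 \int_{\R^d}a(x)u(x)\overline{v(x)}\,dx,\qquad u,v\in\Hc,
\end{equation}
and in scattering theory it is the Born approximation at a fixed energy. We ask for which symbols this operator has finite rank.

The model for results of this kind is Luecking's theorem \cite{Lue}: a compactly supported measure generates a finite rank Toeplitz form on analytic polynomials only if it consists of finitely many point masses. Alexandrov and Rozenblum \cite{AlexRoz} extended it to distributions and to harmonic functions, and raised the question for the Helmholtz equation. Bounded domains in dimension $d\ge3$ were treated in \cite{RozSurvey}. The theory of Toeplitz operators in $\Hc$ is due to Rozenblum and Vasilevski. Their finite rank theorem \cite[Theorem 6.3]{RozVas} states that if $d\ge3$, $a\in L_1$ has compact support, and $\Tb_a$ has finite rank, then $a=0$. The case $d=2$ is left open there.

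In the Fock space, the condition of compact support can simply be replaced by a mild growth restriction, see \cite{BorRoz}, \cite{RozShir}. In $\Hc$ this is impossible. As observed in \cite{RozVas}, the operator depends only on the values of the Fourier transform $\widehat a$ in the ball $|\zeta|\le2$, so that even Schwartz symbols can generate the zero operator. The full problem is therefore to determine $\widehat a$ in this ball. It amounts to solving the functional equation
\begin{equation}\label{LC}
 F(\xi+\eta)=\sum_{j=1}^Nf_j(\xi)g_j(\eta),\qquad |\xi|=|\eta|=1.
\end{equation}
When $\xi,\eta$ run over open subsets of $\R^d$, this is the equation of Levi-Civita \cite{LC}, whose solutions are exponential polynomials; see \cite{AC} for the corresponding operator theorem. On the sphere, the case $N=1$ was solved by Christ and Shao \cite{CS} for $d=3$ and by Charalambides \cite{Char} for $d\ge3$, assuming that the factors vanish only on null sets; this assumption was removed in \cite{COS}. Those arguments use the multiplicative form of the equation. We solve \eqref{LC} for every $N$.

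In Section \ref{setting} we fix a definition of Toeplitz operators which allows any tempered symbol. Section \ref{high} contains the main result, Theorem \ref{ThHigh}: \emph{for $d\ge3$, the symbols of finite rank operators are exactly those for which $\widehat a$ is an exponential polynomial in the region $0<|\zeta|<2$}. No decay or smoothness is assumed, and it is enough to know \eqref{LC} for $\xi,\eta$ in two small caps. The proof does not use Luecking's theorem. We continue the functions $f_j,g_j$ to the complex sphere and then work along the straight lines which it contains.

The plane, considered in Section \ref{plane}, is different. Without conditions on the symbol, every finite rank operator with symmetric kernel is a Toeplitz operator. If $\widehat a$ is quasi-analytic in the disk $|\zeta|<2$, the finite rank operators are described by pairs of symmetric matrices (Theorem \ref{ThPlane}). Commuting pairs give exponential polynomials, while non-commuting pairs give new solutions of \eqref{LC}, already for $N=2$.

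In Section \ref{decay} we find the decay under which the original conclusion survives. For all $d\ge2$, a function $a$ whose moments $m_n=\int|x|^n|a|\,dx$ satisfy $\sum m_n^{-1/n}=\infty$ can generate a finite rank operator only if $a=0$. There is a version for distributions, and the condition on the moments cannot be weakened. Two classical theorems on matrix functions, needed for $d=2$, are stated in Appendix \ref{app}.

\section{Toeplitz operators with tempered symbols}\label{setting}

\subsection{Reduction to the sphere}
Let $\Sb$ be the unit sphere in $\R^d$. The space $\Hc$ consists of the functions
\[
 (\Ib\phi)(x)=\sqrt\pi\,(2\pi)^{-d/2}\int_{\Sb}\phi(\xi)e^{ix\cdot\xi}\,dS(\xi),\qquad\phi\in L_2(\Sb),
\]
with the scalar product making $\Ib$ unitary. Throughout, the dot denotes the \emph{bilinear} product in $\C^d$, the superscript $T$ denotes transposition, and $\widehat a(\zeta)=(2\pi)^{-d/2}\int e^{-ix\cdot\zeta}a(x)\,dx$. Put
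\[
 \Omega=\{(\xi,\eta)\in\Sb\times\Sb:\xi\ne\pm\eta\},\qquad \Bd=\{\zeta\in\R^d:0<|\zeta|<2\}.
\]
The map $\Sigma(\xi,\eta)=\xi+\eta$ is a submersion of $\Omega$ onto $\Bd$. Hence for $F\in\Dc'(\Bd)$ the distribution $F(\xi+\eta)$ is defined in $\Omega$, and it determines $F$.

Let $u=\Ib\phi$, $v=\Ib\psi$, where $\phi,\psi$ are smooth and $\supp\phi\times\supp\psi\subset\Omega$. Then the Fourier transform of $u\overline v$ belongs to $C_0^\infty(\Bd)$. So the form \eqref{form} makes sense on such pairs for every $a\in\Sc'(\R^d)$, and
\begin{equation}\label{reduction}
 (a,u\overline v)=\frac{\pi}{(2\pi)^{d/2}}\iint\widehat a(\xi+\eta)\,\phi(-\xi)\overline{\psi(\eta)}\,dS(\xi)dS(\eta).
\end{equation}

\begin{definition}
A bounded operator $\Tb$ in $\Hc$ is a \emph{Toeplitz operator with symbol} $a\in\Sc'(\R^d)$ if $\langle\Tb u,v\rangle=(a,u\overline v)$ for all pairs $u,v$ as above. We call $a$ a \emph{finite rank symbol} if there is such an operator of finite rank.
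\end{definition}

This is a minimal requirement, met whenever the form \eqref{form} defines a bounded operator as in \cite{RozVas}. The form of any operator of rank $N$ is given by the right-hand side of \eqref{reduction} with $\widehat a(\xi+\eta)$ replaced by a function
\[
 K(\xi,\eta)=\sum_{j=1}^Nf_j(\xi)g_j(\eta),\qquad f_j,g_j\in L_2(\Sb),
\]
which we call the \emph{kernel} of the operator. The operator has symbol $a$ if and only if
\begin{equation}\label{kernel}
 K(\xi,\eta)=\widehat a(\xi+\eta)\quad\text{in }\Omega.
\end{equation}
The complement of $\Omega$ is a null set, so a finite rank symbol has exactly one finite rank operator, which we denote by $\Tb_a$. If $\widehat a$ is continuous, $a$ is a finite rank symbol precisely when the usual Toeplitz operator, with kernel $\widehat a(\xi+\eta)$ on $\Sb\times\Sb$, has finite rank.

\subsection{Exponential polynomials}
An \emph{exponential polynomial} is a function
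\begin{equation}\label{EP}
 F(\zeta)=\sum_{j=1}^mP_j(\zeta)e^{-ix_j\cdot\zeta},\qquad m\ge0,
\end{equation}
with distinct points $x_j\in\C^d$ and nonzero polynomials $P_j$. If all $x_j$ are real, $F$ is the Fourier transform of a distribution supported at these points. A smooth function on a connected open set has the form \eqref{EP} if and only if its derivatives span a finite-dimensional space. In one variable this space is also the span of the translates of $F$, and its dimension is $\sum(\deg P_j+1)$.

\begin{lemma}\label{growth}
Let $h(t)=\sum_je^{c_jt}t^{k_j}(b_j+o(1))$, $t\to+\infty$, be a nonempty finite sum with distinct $c_j\in\C$, $k_j\in\Z$, $b_j\ne0$. Then $h\not\equiv0$, and if $h$ is polynomially bounded then $\re c_j\le0$ for all $j$. In particular, the functions $e^{\lambda z}$, $\lambda\in\C$, are linearly independent over the germs meromorphic at infinity.
\end{lemma}
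\begin{proof}
Let $c=\max\re c_j$, and let $k$ be the largest $k_j$ among the terms with $\re c_j=c$. Then $h(t)=e^{ct}t^k(\tau(t)+o(1))$, where $\tau$ is a nonzero finite sum of oscillating exponentials. Its mean square is positive, so $\tau$ does not tend to zero.
\end{proof}

\subsection{Quasi-analytic classes}
Let $L=(L_n)_{n\ge1}$ be a nondecreasing sequence with $L_n\ge n$. A smooth function $h$ belongs to $C^L$ if on each compact set $|\partial^\alpha h|\le C^{n+1}L_n^n$ for $|\alpha|=n\ge1$. This class is an algebra containing the real-analytic functions. It is preserved by composition with real-analytic maps: replace $h$ by its Taylor polynomial of degree $n$ and apply the Cauchy inequalities in a polydisk of radius $\varepsilon n/L_n$.

We use the Denjoy--Carleman theorem \cite[Theorems 1.3.5, 1.3.8]{Hor}. If $\sum1/L_n=\infty$, a function of class $C^L$ on a connected open set which vanishes to infinite order at one point is zero. Functions in such classes are called \emph{quasi-analytic}. If $\sum1/L_n<\infty$, the class contains nonzero functions with arbitrarily small support.

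\section{The finite rank property in dimension $d\ge3$}\label{high}

\begin{theorem}\label{ThHigh}
Let $d\ge3$. A distribution $a\in\Sc'(\R^d)$ is a finite rank symbol if and only if $\widehat a$ coincides in $\Bd$ with an exponential polynomial \eqref{EP}. In this case
\begin{equation}\label{rankbound}
 \sum_{j=1}^m(\deg P_j+1)\le\rank\Tb_a.
\end{equation}
\end{theorem}

\begin{remark}
Functions in $\Hc$ are entire, and the theorem says that the finite rank Toeplitz forms are exactly the forms $\sum_j\big(P_j(i\partial)(u\overline v)\big)(x_j)$ with \emph{complex} points $x_j$. Each of them has a Schwartz symbol, obtained by cutting off $F$ outside the ball $|\zeta|\le2$. Equality holds in \eqref{rankbound} when the $P_j$ are powers of linear forms, by the binomial formula.
\end{remark}

We will prove a stronger, local statement.

\begin{theorem}\label{ThLocal}
Let $d\ge3$, let $U,U'\subset\Sb$ be nonempty connected open sets with $U\times U'\subset\Omega$, and let $F\in\Dc'(U+U')$. Suppose that \eqref{LC} holds in $U\times U'$ with $f_j\in L_{1,\mathrm{loc}}(U)$, $g_j\in L_{1,\mathrm{loc}}(U')$. Then $F$ is an exponential polynomial \eqref{EP}, and $\sum(\deg P_j+1)\le N$.
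\end{theorem}

Taking $N$ minimal, we may assume that $N\ge1$ and that each of the columns $f=(f_j)$, $g=(g_j)$ has linearly independent components. We write $K(\xi,\eta)=f(\xi)^Tg(\eta)$.

\subsection{Continuation to the complex sphere}
Let $Q=\{\xi\in\C^d:\xi\cdot\xi=1\}$. This complex manifold is diffeomorphic to the tangent bundle of $\Sb$, so it is connected and, for $d\ge3$, simply connected. Let $\Omega_\C\subset Q\times Q$ be the set of linearly independent pairs. It is connected, being the complement of a proper analytic subset, and $\Sigma:\Omega_\C\to\C^d$ is a submersion.

The vector fields $V_{jk}=\xi_j\partial_k-\xi_k\partial_j$ are tangent to $\Sb$ and $Q$, and they span a Lie algebra. For $i<j<k$ set
\[
 Z_{ijk}=\sum_{\mathrm{cyc}}\big(\eta_iV_{jk}^\xi+\xi_iV_{jk}^\eta\big),
\]
the sum being over the cyclic permutations of $i,j,k$, and the superscript showing the variable in which the field acts. Then $Z_{ijk}=v_{ijk}\cdot(\nabla_\xi-\nabla_\eta)$, where $v_{ijk}\cdot y$ is the minor, in columns $i,j,k$, of the matrix with rows $\eta,\xi,y$. At a point of $\Omega_\C$ the vectors $v_{ijk}$ span $\{v:v\cdot\xi=v\cdot\eta=0\}$. So the fields $Z_{ijk}$ span the tangent spaces of the fibers of $\Sigma$. In particular,
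\begin{equation}\label{ZK}
 Z_{ijk}K=0\quad\text{in }U\times U'.
\end{equation}

In the next lemma we derive from \eqref{ZK} a system for $f$ whose symbol is injective at all nonzero complex covectors. The use of the Nullstellensatz for such systems is classical, see \cite{Smith}.

\begin{lemma}\label{continuation}
The functions $f,g$ coincide almost everywhere with restrictions of holomorphic functions on $Q$.
\end{lemma}
\begin{proof}
Apply \eqref{ZK} to $\psi\in C_0^\infty(U')$ in the variable $\eta$. Integration by parts gives, in $\Dc'(U)$,
\begin{equation}\label{system}
 \sum_{\mathrm{cyc}}b_i(\psi)^TV_{jk}f=\sum_{\mathrm{cyc}}\xi_i\,c_{jk}(\psi)^Tf,
\end{equation}
with the constant vectors $b_i(\psi)=\int\eta_i\psi g\,dS$ and $c_{jk}(\psi)=\int(V_{jk}\psi)g\,dS$. To each equation \eqref{system} we assign the row
\[
 r(\tau)=\sum_{\mathrm{cyc}}\tau_{jk}\,b_i(\psi)^T,
\]
depending linearly on a complex skew-symmetric matrix $\tau$.

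For $\tau\ne0$ these rows have rank $N$. Indeed, suppose that all of them annihilate $h\in\C^N$. Then
\[
 (\eta_i\tau_{jk}+\eta_j\tau_{ki}+\eta_k\tau_{ij})\,g(\eta)^Th=0\quad\text{a.e. in }U'
\]
for all triples of distinct indices. Since $d\ge3$, the first factor is a nonzero linear form in $\eta$ for some triple, and then it vanishes only on a null subset of $\Sb$. Hence $g^Th=0$ a.e., and $h=0$.

Thus the determinants formed from $N$ such rows have no common zero except $\tau=0$. By the Nullstellensatz, the ideal which they generate contains all monomials $\tau^\alpha$ of some degree $n\ge1$. By Cramer's rule, the product of such a determinant and a unit row $e_s^T$ is a polynomial combination of the rows. Therefore, for $|\alpha|=n$,
\[
 \tau^\alpha e_s^T=\sum_\nu p_\nu(\tau)r_\nu(\tau),
\]
with finitely many rows $r_\nu$ and homogeneous polynomials $p_\nu$ of degree $n-1$. Substitute the fields $V_{jk}$ for $\tau_{jk}$ in $p_\nu$, in any order, apply the resulting operators to the corresponding equations \eqref{system}, and add. Reordering a product of the fields changes it only by shorter products. So any product of $n$ fields applied to $f_s$ is a combination, with coefficients polynomial in $\xi$, of shorter products applied to $f_1,\dots,f_N$.

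Let $\Jc$ be the column of all products of fewer than $n$ fields applied to $f_1,\dots,f_N$, including these functions themselves. We have obtained $V_{jk}\Jc=A_{jk}(\xi)\Jc$ with polynomial matrices $A_{jk}$. On the sphere, $dh=\sum_{j<k}(V_{jk}h)(\xi_jd\xi_k-\xi_kd\xi_j)$ for any $h$. Hence
\begin{equation}\label{pfaff}
 d\Jc=\omega\Jc,
\end{equation}
where $\omega$ is a matrix of one-forms holomorphic on the whole of $Q$.

Equation \eqref{pfaff} raises the local Sobolev regularity of $\Jc$ by one, so $\Jc$ is smooth. Solving \eqref{pfaff} as an ordinary differential equation along the segments issuing from a point, we see that $\Jc$ is real-analytic. Its holomorphic extension again satisfies \eqref{pfaff}. In the same way, a holomorphic solution given near a point of a coordinate ball in $Q$ extends holomorphically to the whole ball, and the extension is a solution by the identity theorem. So $\Jc$ can be continued along every path in $Q$. As $Q$ is simply connected, the continuation is single-valued, and as $U$ is connected, it agrees with $\Jc$ in all of $U$. The argument for $g$ is the same.
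\end{proof}

\subsection{Straight lines in the complex sphere}
We need a variant of the Levi-Civita theorem in one variable.

\begin{lemma}\label{line}
Let $H_0,\dots,H_M$ be holomorphic near $t=1$. Suppose that near $(t,s)=(1,0)$ the function $k(t,s)=\sum_{l=0}^Ms^lH_l(t+s)$ is a finite sum of products $\alpha(t)\beta(s)$ of holomorphic functions. Then all $H_l$ are exponential polynomials.
\end{lemma}
\begin{proof}
The function $(\partial_s-\partial_t)^Mk=M!\,H_M(t+s)$ is also a finite sum of products. Differentiating it in $s$ at $s=0$, we find that the derivatives of $H_M$ span a finite-dimensional space. So $H_M$ is an exponential polynomial, and $s^MH_M(t+s)$ is a finite sum of products. Subtract it from $k$ and use induction on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLocal}]
By Lemma \ref{continuation}, $K$ is holomorphic on $Q\times Q$, and \eqref{ZK} holds there by the identity theorem. So near each point of $\Omega_\C$ we have $K=G\circ\Sigma$ with a unique holomorphic germ $G$. At the points of $U\times U'$ this germ restricts to $F$; in particular $F$ is real-analytic. For any differential operator $\mathcal P$ with constant coefficients, the germs $(\mathcal PG)\circ\Sigma$ fit together to a holomorphic function on the connected set $\Omega_\C$. Consequently, if $\mathcal P$ annihilates one of the germs $G$, then $\mathcal PF=0$.

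Take orthonormal vectors $e,e',e''\in\R^d$ and put $\theta=e'+ie''$. Then $\theta\cdot\theta=\theta\cdot e=0$, and the line $\xi(t)=e+t\theta$ lies in $Q$. The matrix $W=e\theta^T-\theta e^T$ is skew-symmetric, with $We=-\theta$, $W\theta=0$, $W^3=0$. So $R_s=e^{sW}$ preserves $Q$, depends polynomially on $s$, and
\[
 \xi(t)+R_s(-e)=(t+s)\theta.
\]
Let $G$ be the germ corresponding to the point $(\xi(1),-e)\in\Omega_\C$; it is holomorphic near $\theta$. Let $\eta(y)$ be a holomorphic parametrization of $Q$ near $\eta(0)=-e$. For a multi-index $\alpha$ consider
\[
 k_\alpha(t,s)=\partial_y^\alpha K(\xi(t),R_s\eta(y))\big|_{y=0}
 =f(\xi(t))^T\,\partial_y^\alpha g(R_s\eta(y))\big|_{y=0}.
\]
By the chain rule, near $(1,0)$ this is a finite sum of the functions $(\partial^\beta G)((t+s)\theta)$ multiplied by polynomials in $s$. Lemma \ref{line} shows that $k_\alpha(t,0)$ is an exponential polynomial in $t$. The vectors $\partial_y^\alpha g(\eta(y))|_{y=0}$ span $\C^N$, since the components of $g$ are linearly independent holomorphic functions on $Q$. Hence every component of $f(\xi(t))$ is an exponential polynomial.

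Choose a nonzero polynomial $P$ such that $P(d/dt)f(\xi(t))=0$. Then
\[
 \big(P(\theta\cdot\nabla)G\big)(\xi(t)+\eta)=0
\]
for all $t$ near $1$ and \emph{all} $\eta\in Q$ near $-e$. The map $(t,\eta)\mapsto\xi(t)+\eta$ is a submersion wherever $\theta\cdot\eta\ne0$, and there are such points $\eta$ arbitrarily close to $-e$. So $P(\theta\cdot\nabla)G=0$, and therefore $P(\theta\cdot\nabla)F=0$.

The vectors $\theta$ of the above form span $\C^d$. Thus $F$ satisfies an ordinary differential equation with constant coefficients in each of $d$ independent directions. Its derivatives span a finite-dimensional space, and $F$ is an exponential polynomial on the connected set $U+U'$.

It remains to estimate the degrees. Equation \eqref{LC} now holds on $Q\times Q$. Let $b\in\C^d$. Since $d\ge3$, there is $\theta\in\C^d\setminus\{0\}$ with $\theta\cdot\theta=\theta\cdot b=0$; choose $\theta'$ with $\theta\cdot\theta'=1$. For fixed $t\in\C$, the equation $2R\varepsilon+(tb+\varepsilon\theta')\cdot(tb+\varepsilon\theta')=1$ has a root $\varepsilon$ tending to zero as $R\to\infty$. With this root, $\xi_R(t)=R\theta+tb+\varepsilon\theta'$ lies in $Q$. So does $-\xi_R(-s)$, and
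\[
 \xi_R(t)-\xi_R(-s)\to(t+s)b\quad\text{as }R\to\infty.
\]
Hence every matrix $\big(F((t_k+s_l)b)\big)_{k,l}$ is a limit of matrices of rank at most $N$. This means that the translates of $t\mapsto F(tb)$ span a space of dimension at most $N$. For generic $b$ the numbers $x_j\cdot b$ are distinct and $P_j(tb)$ has degree $\deg P_j$, so this dimension equals $\sum(\deg P_j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThHigh}]
Let $a$ be a finite rank symbol. By \eqref{kernel} and Theorem \ref{ThLocal}, near each point of $\Bd$ the distribution $\widehat a$ is an exponential polynomial satisfying \eqref{rankbound}. Since $\Bd$ is connected, it is the same one everywhere. Conversely, for an exponential polynomial $F$ the function $F(\xi+\eta)$ is a finite sum of products, so it is the kernel of a finite rank operator.
\end{proof}

\section{The finite rank property in the plane}\label{plane}

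\subsection{General symbols}
For $d=2$ the map $\Sigma:\Omega\to\Bd$ is a double covering, whose sheets are interchanged by $(\xi,\eta)\mapsto(\eta,\xi)$. The resulting lack of rigidity was noticed, for $N=1$ on a parabola, in \cite{Char}.

\begin{proposition}\label{general}
Let $d=2$.
\begin{itemize}
\item[(i)] A finite rank operator in $\Hc$ is a Toeplitz operator if and only if its kernel is symmetric. The symbol can be chosen in $L_2\cap L_\infty$.
\item[(ii)] If $\sum1/L_n<\infty$, there is a Toeplitz operator of rank two with $\widehat a\in C^L\cap C_0^\infty(\Bd)$.
\end{itemize}
\end{proposition}
\begin{proof}
Symmetry is necessary by \eqref{kernel}. A symmetric kernel has the form $F\circ\Sigma$, and $F\in L_2(\Bd)$ because the Jacobian of $\Sigma$ is bounded. Extend $F$ by zero and put $\widehat a=F$. For (ii), take $K=f(\xi)g(\eta)+g(\xi)f(\eta)$ with nonzero $f,g\in C^L$ such that $\supp f\times\supp g\subset\Omega$, and note that the local inverses of $\Sigma$ are analytic.
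\end{proof}

\subsection{Quasi-analytic symbols}
Part (ii) shows that outside the quasi-analytic classes the kernels still contain arbitrary functions. Inside them the picture is rigid. We use the coordinates
\[
 z=\xi_1+i\xi_2,\quad w=\eta_1+i\eta_2,\quad p=\zeta_1+i\zeta_2,\quad q=\zeta_1-i\zeta_2,
\]
in which $\zeta=\xi+\eta$ reads $p=z+w$, $q=z^{-1}+w^{-1}$. Entire functions of $\zeta$ are written as $F(p,q)$, and $\C^*=\C\setminus\{0\}$.

\begin{definition}
An \emph{admissible triple} $(X,Y,f)$ consists of complex symmetric $n\times n$ matrices $X,Y$ and a holomorphic function $f:\C^*\to\C^n$ such that $e^{-zX}f(z)$ is bounded near $\infty$ and $e^{-Y/z}f(z)$ is bounded near $0$.
\end{definition}

Conditions of this type are familiar from the theory of Baker functions, cf.\ \cite{SW}.

\begin{theorem}\label{ThPlane}
Let $d=2$.
\begin{itemize}
\item[(i)] For each admissible triple there is a unique entire function $F$ such that
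\begin{equation}\label{triple}
 F(z+w,z^{-1}+w^{-1})=f(z)^Tf(w),\qquad z,w\in\C^*.
\end{equation}
\item[(ii)] Let $a\in\Sc'(\R^2)$, and let $\widehat a$ be quasi-analytic in the disk $|\zeta|<2$. Then $a$ is a finite rank symbol if and only if $\widehat a$ coincides in this disk with the function $F$ of an admissible triple.
\end{itemize}
\end{theorem}

\begin{remark}
If $XY=YX$, then $e^{-zX-Y/z}f(z)$ is a constant vector $c$ by Liouville's theorem, and $F=c^Te^{pX+qY}c$ is an exponential polynomial. Example \ref{exotic} shows that other functions occur.
\end{remark}

The necessity in (ii) is prepared by two lemmas. In both of them, $a$ is a finite rank symbol, $\widehat a$ is quasi-analytic in the disk, of class $C^L$, and $N=\rank\Tb_a\ge1$. Since the kernel is symmetric, we can write it as $K(z,w)=f(z)^Tf(w)$, where $f:\Sb\to\C^N$ has linearly independent components.

\begin{lemma}\label{infinity}
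The function $f$ extends holomorphically to $\C^*$. There are constant matrices $E_\lambda$, indexed by a finite set of complex numbers, such that the functions $\phi_\lambda(z)=e^{-\lambda z}E_\lambda f(z)$ are meromorphic at infinity,
\begin{equation}\label{blocks}
 K(z,w)=\sum_\lambda e^{\lambda(z+w)}\phi_\lambda(z)^T\phi_\lambda(w),
\end{equation}
and $\phi_\lambda(z)^T\phi_\lambda(p-z)$ is bounded as $z\to\infty$, for each $\lambda$ and each $p\in\C$.
\end{lemma}
\begin{proof}
Let $z_0\in\Sb$. The components of $f$ remain linearly independent on the complement of a small arc around $z_0$. Choose $\psi_j\in L_2(\Sb)$, vanishing on this arc, with $\int f_l\psi_j\,dS=\delta_{jl}$. Then
\[
 f_j(\xi)=\int\widehat a(\xi+\eta)\psi_j(\eta)\,dS(\eta),
\]
and for $z$ near $z_0$ the argument of $\widehat a$ stays in a compact subset of the disk. Thus $f\in C^L(\Sb)$. By the Denjoy--Carleman theorem, at every $z\in\Sb$ the derivatives $f^{(i)}(z)$, $i\ge0$, span $\C^N$. Here $d/dz$ is taken along the circle.

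Differentiate the identity $K=\widehat a(\xi+\eta)$ at $w=-z$, that is, at $\zeta=0$. On functions of $\zeta$, the derivatives $\partial_z$ and $\partial_w$ act as $\partial_p-z^{-2}\partial_q$ and $\partial_p-w^{-2}\partial_q$. Hence
\[
 M_{ij}(z)=f^{(i)}(z)^Tf^{(j)}(-z)
\]
is a polynomial in $1/z$ for all $i,j$. For an $N$-tuple of indices $I$, let $\Psi_I(z)$ be the matrix with rows $f^{(i)}(z)^T$, $i\in I$. The functions
\[
 \Delta_{IJ}(z)=\det\Psi_I(z)\,\det\Psi_J(-z)=\det(M_{ij}(z))_{i\in I,j\in J}
\]
are polynomials in $1/z$, not all zero.

Now let $z_0\in\C^*\cup\{\infty\}$. Choose $I,J$ for which $\Delta_{IJ}$ has the smallest order of vanishing at $z_0$, and put $\Psi=\Psi_I$. By Cramer's rule, each $f^{(i)}(z)^T$ is a combination of the rows of $\Psi(z)$ with coefficients of the form $\Delta_{I'J}/\Delta_{IJ}$. Therefore, at all but finitely many points of $\Sb$,
\begin{equation}\label{ODE}
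 \Psi'=A(z)\Psi,\qquad f^T=c(z)\Psi,
\end{equation}
where the matrix $A$ and the row $c$ are rational and \emph{holomorphic at $z_0$}.

Taking $z_0\in\Sb$, we see that $f$ is analytic on $\Sb$, hence holomorphic in an annulus containing $\Sb$. All the relations \eqref{ODE} persist in any such annulus. They continue $f$ across each boundary point $z_0\ne0,\infty$ of the annulus. So the maximal annulus is $\C^*$.

Next take $z_0=\infty$. The solution $\Psi$ is single-valued and $\det\Psi\not\equiv0$, so $\Psi$ is invertible for large $|z|$. By Lemma \ref{halphen}, $f(z)=e^{z\Lambda}\phi(z)$, where $\Lambda$ is diagonalizable and $\phi$ is meromorphic at infinity. Let $E_\lambda$ be the spectral projections of $\Lambda$; then $\phi_\lambda=E_\lambda\phi$. For fixed $p$,
\[
 K(z,p-z)=c(z)\,\big[\Psi(z)\Psi(z-p)^{-1}\big]\,\big(M_{i0}(z-p)\big)_{i\in I}.
\]
The outer factors are bounded as $z\to\infty$. So is the middle one, by Gronwall's inequality, since $A$ is bounded. Thus
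\[
 K(z,p-z)=\sum_{\lambda,\mu}e^{(\lambda-\mu)z}e^{\mu p}\,\phi_\lambda(z)^T\phi_\mu(p-z)
\]
is holomorphic at $z=\infty$. By Lemma \ref{growth}, the sum of $e^{\mu p}\phi_\lambda(z)^T\phi_\mu(p-z)$ over the pairs with $\lambda-\mu=\nu$ is zero if $\nu\ne0$, and contains no positive powers of $z$ if $\nu=0$. The Laurent coefficients of $\phi_\lambda(z)^T\phi_\mu(p-z)$ at $z=\infty$ are polynomials in $p$, and in each of these sums the numbers $\mu$ are distinct. So the same conclusions hold for every term separately, which proves the lemma.
\end{proof}

The poles of $\phi_\lambda$ at infinity can be removed by adding components to $f$.

\begin{lemma}\label{enlarge}
There exist a column $u(z)$ of exponential polynomials with $u(z)^Tu(w)\equiv0$ and a symmetric matrix $X$ such that $e^{-zX}\binom{f(z)}{u(z)}$ is bounded near $\infty$.
\end{lemma}
\begin{proof}
Fix $\lambda$ and write $\phi_\lambda=\phi_++\phi_-$, with $\phi_+$ a polynomial and $\phi_-$ holomorphic at infinity. Expand $\phi_+(z)^T\phi_-(w)$ in powers of $z+w$, with coefficients depending on $w$, and discard the polynomial parts of these coefficients. The result differs from $\phi_+(z)^T\phi_-(w)$ by a polynomial in $z,w$ and has the form
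\[
 k(z,w)=\sum_{j=0}^l\frac{(z+w)^j}{j!}\gamma_j(w),
\]
with $\gamma_j$ holomorphic at infinity. Then
\[
 \phi_\lambda(z)^T\phi_\lambda(w)=\phi_-(z)^T\phi_-(w)+k(z,w)+k(w,z)+\Pi(z,w)
\]
with a polynomial $\Pi$. All other terms here are bounded at infinity on each line $z+w=p$, so $\Pi$ is a polynomial in $z+w$. Adding $\Pi/2$ to $k$, we may assume that $\Pi=0$.

Let $\gamma=(\gamma_0,\dots,\gamma_l)^T$, $e_0=(1,0,\dots,0)^T$, and let $\Nc$ be the nilpotent shift, $(\Nc\gamma)_j=\gamma_{j+1}$. Then
\[
 k(z,w)=\alpha(z)^T\beta(w),\qquad\alpha(z)=e^{z\Nc^T}e_0,\quad\beta(w)=e^{w\Nc}\gamma(w).
\]
We have $\alpha_j=z^j/j!$. So $\beta_j(w)=\partial_z^jk(0,w)$ is a linear combination of the components of $\phi_\lambda(w)$ plus a polynomial. Put
\[
 h_\lambda=e^{\lambda z}(\phi_-,\alpha,\beta),\qquad X_\lambda=\lambda+(0\oplus\Nc^T\oplus\Nc).
\]
The matrix $X_\lambda$ is symmetric with respect to the nondegenerate form $[y,y']=y_1^Ty_1'+y_2^Ty_3'+y_3^Ty_2'$. The function $e^{-zX_\lambda}h_\lambda=(\phi_-,e_0,\gamma)$ is bounded near $\infty$, and $[h_\lambda(z),h_\lambda(w)]$ is the term of \eqref{blocks} with index $\lambda$.

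Take the direct sum over $\lambda$ and pass to a basis orthonormal for the bilinear form. We obtain a column $h$ and a symmetric matrix $X$ such that $e^{-zX}h$ is bounded near $\infty$ and $h(z)^Th(w)=f(z)^Tf(w)$. Moreover, $h=Bf+u$, where $B$ is a constant matrix and $u$ consists of exponential polynomials. We can choose $B$ so that the span of the components of $u$ meets the span of those of $f$ only in zero. Comparing terms in the identity $h(z)^Th(w)=f(z)^Tf(w)$ then gives
\[
 B^TB=1,\qquad B^Tu=0,\qquad u(z)^Tu(w)=0.
\]
Complete the columns of $B$ to an orthonormal basis. In this basis $h$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThPlane}]
(i) For $pq\ne0$, the numbers $z,w$ are the roots of $t^2-pt+p/q$. Since $f(z)^Tf(w)$ is symmetric, \eqref{triple} defines a holomorphic function $F$ on $\{pq\ne0\}$. If $(p,q)\to(p_0,0)$ with $p_0\ne0$, both roots tend to infinity, and
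\[
 F=\big(e^{-zX}f(z)\big)^Te^{pX}\big(e^{-wX}f(w)\big)
\]
remains bounded. Similarly, using $Y$, we see that $F$ is bounded near $(0,q_0)$, $q_0\ne0$. By the Riemann extension theorem $F$ is holomorphic in $\C^2\setminus\{0\}$, and by the Hartogs theorem it is entire. For $w=-z$, \eqref{triple} follows by continuity.

(ii) Sufficiency is immediate from \eqref{triple}. For necessity, we may assume that $\Tb_a\ne0$. Take $u$ and $X$ from Lemma \ref{enlarge}. The same lemma applies to the reflected symbol $a(x_1,-x_2)$, with $f(1/z)$ in place of $f(z)$. It gives a column $v$ of exponential polynomials in $1/z$ with $v(z)^Tv(w)\equiv0$, and a symmetric matrix $Y$ such that $e^{-Y/z}\binom fv$ is bounded near $0$. Form the column $(f,u,v)$. Extend $X$ by zero on the coordinates of $v$, and $Y$ by zero on those of $u$. Since $v$ is bounded near $\infty$ and $u$ is bounded near $0$, this triple is admissible, and the right-hand side of \eqref{triple} for it equals $K$.
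\end{proof}

\begin{example}\label{exotic}
Every pair of symmetric matrices $X,Y$ belongs to an admissible triple with $f\ne0$. Indeed, the Birkhoff theorem (Appendix \ref{app}), applied to the transposed matrix, gives $e^{-Y/z}e^{zX}=G_0z^\kappa G_\infty$. The determinant of the left-hand side has winding number zero, so $\sum\kappa_j=0$. For an index $j$ with $\kappa_j\ge0$, take $f=e^{zX}G_\infty^{-1}e_j$.

Now let
\[
 X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad f\ne0.
\]
Here $e^{-z}f_1$ and $e^zf_2$ are holomorphic at $\infty$, and $e^{\mp1/z}(f_1\pm f_2)$ are holomorphic at $0$. By the last conditions, neither component is zero. By the first ones, $f_1,f_2$ are then linearly independent. So the kernel \eqref{triple} has rank two.

The function $F$ is not an exponential polynomial. Otherwise $f_1,f_2$, being linear combinations of the functions $K(\cdot,w)$, would be finite sums of terms $e^{\lambda z+\mu/z}R(z)$ with Laurent polynomials $R$. Lemma \ref{growth}, applied at $\infty$, would give
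\[
 f_1=e^z\sum_\mu e^{\mu/z}R_\mu,\qquad f_2=e^{-z}\sum_\mu e^{\mu/z}\widetilde R_\mu.
\]
Applied at $0$, it would give $e^zR_\mu\pm e^{-z}\widetilde R_\mu=0$ for $\mu\ne\pm1$, respectively. Each $\mu$ satisfies one of these relations, so $f=0$, a contradiction. Thus Theorem \ref{ThHigh} fails for $d=2$, even for Schwartz symbols with $\widehat a$ analytic near the closed disk.
\end{example}

\subsection{Growth on the real plane}
The new solutions are excluded by a growth condition.

\begin{proposition}\label{tempered}
If the function $F$ of an admissible triple is polynomially bounded on $\R^2$, it is an exponential polynomial.
\end{proposition}
\begin{proof}
Let $E_\lambda$, $E'_\mu$ be the projections onto the root subspaces of $X$ and $Y$, equal to zero if the index is not an eigenvalue. They are polynomials in $X$ and in $Y$, respectively, hence symmetric. We have $E_\lambda f=e^{\lambda z}\phi_\lambda$ and $E'_\mu f=e^{\mu/z}\chi_\mu$, with $\phi_\lambda$ meromorphic at $\infty$ and $\chi_\mu$ meromorphic at $0$.

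For $w=1/\bar z$ we have $q=\bar p$, so the point $\zeta$ is real, and $|\zeta|=|z|+1/|z|$. At this point
\[
 F=\sum_{\lambda,\mu}e^{\lambda z+\mu\bar z}\,\phi_\lambda(z)^T\chi_\mu(1/\bar z).
\]
Keep only the pairs with $\phi_\lambda(z)^T\chi_\mu(w)\not\equiv0$, and put $z=te^{i\vartheta}$. For such a pair the Laurent expansions give $\phi_\lambda(z)^T\chi_\mu(1/\bar z)=t^k(b(\vartheta)+o(1))$ as $t\to\infty$, with a nonzero trigonometric polynomial $b$. For all but finitely many $\vartheta$ modulo $2\pi$, these coefficients are nonzero and the exponents $\lambda e^{i\vartheta}+\mu e^{-i\vartheta}$ are distinct. Lemma \ref{growth} then gives $\re((\lambda+\bar\mu)e^{i\vartheta})\le0$, whence $\mu=-\bar\lambda$.

So $f(z)^TE_\lambda E'_\mu f(w)\equiv0$ unless $\mu=-\bar\lambda$. Summing over $\mu$ and, separately, over $\lambda$, we obtain
\[
 K_\lambda(z,w):=f(z)^TE_\lambda f(w)=f(z)^TE'_{-\bar\lambda}f(w).
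\]
Therefore the symmetric function $R_\lambda=e^{-\lambda p+\bar\lambda q}K_\lambda$ has, in each variable, at most poles of bounded order at $\infty$ and at $0$. It is a symmetric Laurent polynomial in $z,w$. Since $z+w=p$ and $zw=p/q$, it is a Laurent polynomial in $p,q$, and
\[
 F=\sum_\lambda e^{\lambda p-\bar\lambda q}R_\lambda(p,q).
\]
Suppose that negative powers of $q$ occur in some $R_\lambda$. The lowest of them enters $F$ with a coefficient $\sum e^{\lambda p}r_\lambda(p)$, where the Laurent polynomials $r_\lambda$ are not all zero. This coefficient is nonzero, which is impossible for an entire $F$. The same applies to $p$. So the $R_\lambda$ are polynomials.
\end{proof}

\section{Decay conditions}\label{decay}

We now return to the question of when the symbol itself must be degenerate. Consider symbols $a=\sum_{|\alpha|\le l}\partial^\alpha\mu_\alpha$, where $\mu_\alpha$ are complex measures with finite moments
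\[
 m_n=\sum_\alpha\int|x|^n\,d|\mu_\alpha|,\qquad n\ge0.
\]

\begin{theorem}\label{ThDecay}
Let $d\ge2$, and suppose that
\begin{equation}\label{carleman}
 \sum_{n\ge1}m_n^{-1/n}=\infty.
\end{equation}
Then $\Tb_a$ has finite rank if and only if $a$ is supported at finitely many points, and the number of points does not exceed the rank. In particular, if $a$ is a function and $\Tb_a$ has finite rank, then $a=0$.
\end{theorem}

Condition \eqref{carleman} holds for compactly supported distributions, so the theorem contains \cite[Theorem 6.3]{RozVas} and its planar counterpart. It also holds if $|a(x)|\le Ce^{-|x|/\log(2+|x|)}$, since then $m_n^{1/n}=O(n\log n)$.

\begin{proof}
We may assume that $m_0=1$ and $m_n>0$. By H\"older's inequality, $m_n^{1/n}$ is nondecreasing. Put $L_n=\max(n,m_n^{1/n})$. By Cauchy's condensation test, \eqref{carleman} implies $\sum1/L_n=\infty$. The function $\widehat a=\sum(i\zeta)^\alpha\widehat{\mu_\alpha}$ is polynomially bounded and belongs to $C^L(\R^d)$.

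Let $\Tb_a$ have finite rank. By Theorem \ref{ThHigh} or Theorem \ref{ThPlane}, $\widehat a$ coincides in $\Bd$ with an entire function $F$. By the Denjoy--Carleman theorem, $\widehat a=F$ in $\R^d$. So $F$ is polynomially bounded, and it has the form \eqref{EP}; for $d=2$ this is Proposition \ref{tempered}. Apply Lemma \ref{growth} to $F(\pm tb)$ with generic $b\in\R^d$. It shows that all $x_j$ are real, so $a$ is supported at the points $x_1,\dots,x_m$.

For $d\ge3$ the inequality $m\le\rank\Tb_a$ follows from \eqref{rankbound}. For $d=2$, the terms of \eqref{EP} give nonzero kernels whose factors lie in the spaces $e^{\lambda_jz-\bar\lambda_j/z}\,\C[z,z^{-1}]$ with distinct $\lambda_j$. These spaces are linearly independent by Lemma \ref{growth}, so the ranks add up. The converse statement is clear.
\end{proof}

No weaker bound on the moments is sufficient. The construction below uses the infinite products of Ingham \cite{Ing}.

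\begin{proposition}\label{sharp}
Let $d\ge2$, and let $(L_n)$ be a positive nondecreasing sequence with $\sigma=\sum1/L_n<\infty$. There is a real radial function $a\in\Sc(\R^d)$ such that $m_n\le CL_n^n$ for all $n\ge1$ and $\Tb_a$ has rank one.
\end{proposition}
\begin{proof}
Put
\[
 \Pi(x)=\prod_{n\ge1}\frac{\sin(|x|/L_n)}{|x|/L_n}.
\]
This function extends to an entire function bounded by $e^{\sigma|\operatorname{Im}x|}$, and $\Pi(0)=1$. By the Paley--Wiener--Schwartz theorem, $\widehat\Pi$ is supported in the ball $|\zeta|\le\sigma$. Let $\widehat{a_0}\in C_0^\infty$ be real, radial and equal to $1$ for $|\zeta|\le\sigma+3$, and set $a=a_0\Pi$. Then $\widehat a\in C_0^\infty$, and $\widehat a=\Pi(0)=1$ for $|\zeta|\le2$. So $\Tb_a$ has rank one. Finally, $|x|^n|\Pi(x)|\le L_1\cdots L_n\le L_n^n$ for real $x$.
\end{proof}

Taking $L_n=n\log^{1+\varepsilon/2}(n+1)$, we see that in every dimension there are rank one operators with $|a(x)|\le Ce^{-|x|/\log^{1+\varepsilon}(2+|x|)}$, for any $\varepsilon>0$.

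\appendix
\section{Single-valued solutions near an irregular point}\label{app}

We state here the two known theorems used in Section \ref{plane}.

\smallskip
\emph{Birkhoff's theorem} \cite{Birk}. Let $G$ be a holomorphic invertible matrix function in $r<|z|<\infty$, $r\ge0$. Then $G=G_\infty z^\kappa G_0$, where $G_0$ is entire and everywhere invertible, $G_\infty$ is holomorphic and invertible in $r<|z|\le\infty$, and $z^\kappa=\diag(z^{\kappa_j})$ with integer $\kappa_j$.

\smallskip
\emph{Halphen's theorem for systems}, due to Gesztesy, Unterkofler and Weikard \cite[Theorem 2.4]{GUW}. Let $A$ be a rational matrix function bounded at infinity. If the system $y'=Ay$ has a fundamental matrix meromorphic in $\C$, then it has one of the form $R(z)e^{z\Lambda_0}$, with $R$ rational and $\Lambda_0$ constant and diagonal.

\smallskip
Together they give the following local statement.

\begin{lemma}\label{halphen}
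Let $A$ be holomorphic at infinity, and let $\Psi$ be a single-valued invertible solution of $\Psi'=A\Psi$ for large $|z|$. Then $\Psi(z)=\Phi(z)e^{z\Lambda}$, where $\Phi$ is meromorphic at infinity and $\Lambda$ is a constant diagonalizable matrix.
\end{lemma}
\begin{proof}
Factor $\Psi=G_\infty z^\kappa G_0$ and put $\Psi_1=z^\kappa G_0$. Both $\Psi_1$ and $A_1=\Psi_1'\Psi_1^{-1}$ are meromorphic in $\C$. For large $|z|$ we have $A_1=G_\infty^{-1}AG_\infty-G_\infty^{-1}G_\infty'$, so $A_1$ is rational and bounded at infinity. By Halphen's theorem, $\Psi_1=Re^{z\Lambda_0}C$ with a constant invertible matrix $C$. Take $\Phi=G_\infty RC$ and $\Lambda=C^{-1}\Lambda_0C$.
\end{proof}

\end{document}
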